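# A short proof of the classification of multiplicity free symplectic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symplectic representation $V$ of a connected reductive group $G$ is multiplicity free if its invariants Poisson commute. We show that this holds precisely when, for every torus $H\subseteq G$, the dimension of $V^H$ is at most the dimension plus the rank of $Z_G(H)/H$. From this we deduce Knop's classification of these representations. The proof needs no local structure theorem, no cofreeness, and none of the classifications of Littelmann, Kac, Benson–Ratcliff and Leahy.

## 1. Introduction

Consider a connected reductive complex group $G$ and a finite dimensional $G$-module $V$ with an invariant symplectic form $\omega$. The form makes $\mathcal O(V)$ a Poisson algebra, which is quantized by the Weyl algebra $\mathcal W(V)$.

**Definition:** $V$ is *multiplicity free* (an *MFSR*) if $\mathcal O(V)^G$ is Poisson commutative. By Lemma 3.1 this is equivalent to the commutativity of $\mathcal W(V)^G$.

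For $V=U\oplus U^*$ the condition says that $U$ is a multiplicity free space. These were determined by Kac [Ka], Benson–Ratcliff [BR] and Leahy [Le]. The general classification is due to Knop [Kn1] and, independently, to Losev [Lo]. We have not had access to the text of [Lo], so our comparisons are with [Kn1].

Knop's proof rests on the symplectic local structure theorem and the cofreeness theorem of [Kn2]. It takes the irreducible cases from Littelmann's tables [Li] and the sums $U\oplus U^*$ from [Ka], [BR] and [Le]. It then examines more than eighty candidate sums, and leaves the verification of the final tables to the reader.

We use one numerical test instead. Let $d(V)=\frac12\dim V$, and let $b(\mathfrak g)=\frac12(\dim\mathfrak g+\operatorname{rk}\mathfrak g)$ be the dimension of a Borel subalgebra. For a torus $H\subseteq G$ put
$$e(H)=d(V^H)-b(\mathfrak g^H/\mathfrak h).$$

**1.1. Theorem.** *$V$ is multiplicity free if and only if $e(H)\le0$ for all tori $H\subseteq G$.*

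The classification then proceeds as follows.

- Passing to fixed points makes classical factors smaller. The indecomposable case reduces to a few inequalities between small integers.
- One Poisson bracket shows that no simple factor acts on three components.
- For two components, the inequality $d\le b$ leaves only three false candidates.
- The rule for gluing along $sl_2$ comes from the equality $b(sl_2)=2=b(\mathfrak t^2)$.

We also verify every entry of the tables. The only list we import is that of the simple modules of small dimension.

Several ingredients are not new. The inequality $d\le b$, Lemma 3.1 and the reduction step in Theorem 3.4 come from [Kn1] and [Kn2]. So does the observation that Table S is governed by replacing $sl_2$ with its Cartan subalgebra. We prove all of these afresh. Restriction to fixed points is the method of Luna and Richardson [Lu], [LR]. The sum of a highest and a lowest weight vector is used to study Knop's step in [GG]. Bounding a module by the dimension of a Borel subgroup goes back to [Ka], and testing such a bound on smaller pieces is familiar from multiple flag varieties [MWZ]. The bracket in [G] below is the usual one of the Gaudin model. We have not found Theorem 1.1 in the literature.

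## 2. Statement of the classification

We use the terminology and the table numbers of [Kn1]. All Lie algebras are algebraic, $\mathfrak g'$ is the derived algebra, and $\mathfrak t^n$ is the Lie algebra of an $n$-dimensional torus. Representations are *equivalent* if a symplectic isomorphism matches the images of the two Lie algebras. The *product* $(\mathfrak g_1+\mathfrak g_2,V_1\oplus V_2)$ is multiplicity free exactly when both factors are. A representation which is not a proper product is *connected*.

**Definition:** A reductive $\mathfrak g\subseteq sp(V)$ is *saturated* if it is its own normalizer or, equivalently, contains its centralizer.

**2.1. Theorem.** *If $\mathfrak g\subseteq sp(V)$ is multiplicity free, there is exactly one saturated $\bar{\mathfrak g}$ with $\bar{\mathfrak g}'\subseteq\mathfrak g\subseteq\bar{\mathfrak g}$, and it is multiplicity free. Conversely, let $\bar{\mathfrak g}$ be saturated and multiplicity free, with center $\mathfrak c$. Then there is a unique subspace $\mathfrak a\subseteq\mathfrak c$ such that, for algebraic $\mathfrak d\subseteq\mathfrak c$, the algebra $\bar{\mathfrak g}'+\mathfrak d$ is multiplicity free if and only if $\mathfrak a+\mathfrak d=\mathfrak c$.*

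Write $T^*U=U\oplus U^*$. For a simple module $U$ of a semisimple algebra, $T(U)$ denotes $T^*U$ with an additional $\mathfrak t^1$ acting by opposite scalars. Thus $T(U)$ and $T(U^*)$ are equivalent.

The centralizer of $\mathfrak g$ is a sum of algebras $so_k$, $sp_k$, $gl_k$ acting on multiplicity spaces. If it lies in $\mathfrak g$, it acts on them by scalars, so all multiplicities are one. Hence the saturated representations are the sums of *components* of two types:

1. simple symplectic $\mathfrak g'$-modules, pairwise non-isomorphic;
2. modules $T(U)$, each with its own $\mathfrak t^1$.

The name of an algebra also denotes its defining (smallest) module, and different tensor factors belong to different ideals. We use $so_2\otimes U=T(U)$, $so_3=S^2sl_2$, $so_4=sl_2\otimes sl_2$, $so_5=\wedge^2_0sp_4$ and $so_6=\wedge^2sl_4$.

**2.2. Theorem.** *The saturated MFSRs with one component are the entries of Tables 1 and 2.*

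| | Table 1 | | Table 2 |
|---|---|---|---|
| 1.1 | $sp_{2m}\otimes so_p$, $p\ge3$ | 2.1 | $T(sl_m\otimes sl_n)$, $m,n\ge2$ |
| 1.2 | $sp_{2m}$ | 2.2 | $T(\wedge^2sl_n)$, $n\ge4$ |
| 1.3 | $sp_{2m}\otimes spin_7$ | 2.3 | $T(S^2sl_n)$, $n\ge2$ |
| 1.4 | $sl_2\otimes spin_9$ | 2.4 | $T(sl_n)$, $n\ge1$ |
| 1.5 | $spin_n$, $n=11,12,13$ | 2.5 | $T(sp_{2m})$, $m\ge2$ |
| 1.6 | $S^3sl_2$ | 2.6 | $T(sp_{2m}\otimes sl_n)$, $m,n\ge2$, with $m=2$ or $n\le3$ |
| 1.7 | $\wedge^3sl_6$ | 2.7 | $T(so_n)$, $n\ge5$ |
| 1.8 | $\wedge^3_0sp_6$ | 2.8 | $T(spin_n)$, $n=7,9,10$ |
| 1.9 | $sl_2\otimes G_2$ | 2.9 | $T(G_2)$ |
| 1.10 | $sp_4\otimes G_2$ | 2.10 | $T(E_6)$ |
| 1.11 | $E_7$ | | |

A *link* is a simple factor of $\mathfrak g$ acting non-trivially on more than one component. The sign $\boxplus$ denotes a direct sum in which the two algebras next to the sign are the same factor.

**2.3. Theorem.** *The connected saturated MFSRs with several components and no $sl_2$-link are the entries of Tables 11, 12 and 22.*

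| | Table 11 | | Table 12 |
|---|---|---|---|
| 11.1 | $sl_2\otimes so_n\boxplus so_n\otimes sl_2$, $n\ge5$ | 12.1 | $spin_{12}\boxplus T(so_{12})$ |
| 11.2 | $spin_{12}^+\boxplus spin_{12}^-$ | 12.2 | $sl_2\otimes so_{10}\boxplus T(spin_{10})$ |
| 11.3 | $sl_2\otimes so_{12}\boxplus spin_{12}$ | 12.3 | $sl_2\otimes so_8\boxplus T(spin_8)$ |
| 11.4 | $sp_4\otimes so_{12}\boxplus spin_{12}$ | 12.4 | $sl_2\otimes so_7\boxplus T(spin_7)$ |
| 11.5 | $sl_2\otimes so_{11}\boxplus spin_{11}$ | 12.5 | $\wedge^3sl_6\boxplus T(sl_6\otimes sl_2)$ |
| 11.6 | $sl_2\otimes so_8\boxplus spin_8\otimes sl_2$ | 12.6 | $\wedge^3sl_6\boxplus T(sl_6)$ |
| 11.7 | $sp_4\otimes so_8\boxplus spin_8\otimes sl_2$ | 12.7 | $sp_{2m}\otimes so_6\boxplus T(sl_4)$ |
| 11.8 | $sl_2\otimes so_7\boxplus spin_7\otimes sl_2$ | 12.8 | $sl_2\otimes so_6\boxplus T(sl_4\otimes sl_2)$ |
| 11.9 | $sl_2\otimes spin_7\boxplus spin_7\otimes sl_2$ | 12.9 | $sp_{2m}\boxplus T(sp_{2m})$, $m\ge2$ |
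| 11.11 | $so_p\otimes sp_{2m}\boxplus sp_{2m}$, $p\ge3$, $m\ge2$ | 12.10 | $\wedge^3_0sp_6\boxplus T(sp_6)$ |
| 11.12 | $\wedge^3_0sp_6\boxplus sp_6$ | 12.11 | $sp_4\boxplus T(so_5)$ |
| 11.13 | $spin_7\otimes sp_4\boxplus sp_4$ | 12.12 | $sl_2\otimes so_5\boxplus T(sp_4)$ |
| 11.14 | $sp_{2m}\otimes so_5\boxplus sp_4$ | | |

| | Table 22 |
|---|---|
| 22.1 | $T(so_8)\boxplus T(spin_8)$ |
| 22.2 | $T(\wedge^2sl_n)\boxplus T(sl_n)$, $n\ge4$ |
| 22.3 | $T(sl_m\otimes sl_n)\boxplus T(sl_n)$, $m\ge2$, $n\ge3$ |
| 22.4 | $T(sl_n)\boxplus T(sl_n)$, $n\ge3$ |
| 22.5 | $T(sp_{2m})\boxplus T(sp_{2m})$, $m\ge2$ |

**2.4. Theorem.** *The connected saturated MFSRs with an $sl_2$-link are the connected representations obtained from a product of entries of Table S by identifying one or more disjoint pairs of underlined factors. Two pairings are forbidden: that of the two underlined factors in one copy of ⟨S.1⟩, and that of two copies of ⟨S.9⟩.*

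| | Table S | | |
|---|---|---|---|
| S.1 | $\underline{sl}_2\otimes sp_{2m}\otimes\underline{sl}_2$ | S.9 | $\underline{sl}_2$ |
| S.2 | $\underline{sl}_2\otimes so_8\boxplus spin_8\otimes\underline{sl}_2$ | S.10 | $T(\underline{sl}_2)$ |
| S.3 | $so_n\otimes\underline{sl}_2$, $n\ge3$ | S.11 | $T(sl_m\otimes\underline{sl}_2)$, $m\ge2$ |
| S.4 | $spin_{12}\boxplus so_{12}\otimes\underline{sl}_2$ | S.12 | $T(sl_4)\boxplus so_6\otimes\underline{sl}_2$ |
| S.5 | $spin_9\otimes\underline{sl}_2$ | S.13 | $sp_{2m}\otimes S^2\underline{sl}_2$ |
| S.6 | $T(so_8)\boxplus spin_8\otimes\underline{sl}_2$ | S.14 | $T(sp_{2m}\otimes\underline{sl}_2)$, $m\ge2$ |
| S.7 | $spin_7\otimes\underline{sl}_2$ | S.15 | $sp_4\boxplus so_5\otimes\underline{sl}_2$ |
| S.8 | $sl_2\otimes so_7\boxplus spin_7\otimes\underline{sl}_2$ | S.16 | $G_2\otimes\underline{sl}_2$ |

**Remark:** These are Theorems 2.3–2.6 of [Kn1]. We have merged ⟨11.10⟩ and ⟨11.15⟩ into ⟨11.1⟩, left the case $m=1$ of ⟨11.11⟩ to Theorem 2.4, and added the trivial case $T(sl_1)=T(\mathbb C)$. The tables of [Kn1] also record ranks, little Weyl groups and isotropy algebras. We do not treat these supplementary data.

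## 3. The tools

Let $\mu:V\to\mathfrak g^*$, $\mu(v)(\xi)=\frac12\omega(\xi v,v)$, be the moment map. We use Chevalley's restriction theorem and the following standard facts (see [PV]).

- Rational invariants separate generic orbits (Rosenlicht).
- Closed orbits of a reductive group in an affine variety have reductive stabilizers (Matsushima).
- Each fiber of $\mathfrak g^*\to\mathfrak g^*/\!\!/G$ consists of finitely many orbits (Kostant).
- If $H\subseteq\Gamma$ are reductive groups and $X$ is an affine $\Gamma$-variety, then $X^H/\!\!/N_\Gamma(H)\to X/\!\!/\Gamma$ is finite (Luna [Lu]).

**3.1. Lemma.** *Put $I=\mathcal O(V)^G$ and $I_0=\mu^*\mathcal O(\mathfrak g^*)^G$.*

a) *$V$ is multiplicity free $\iff$ $I$ is algebraic over $I_0$ $\iff$ $\mathcal W(V)^G$ is commutative.*

b) *If $V$ is multiplicity free, then $d(V)\le b(\mathfrak g)$.*

c) *If some point has finite stabilizer, then $d(V)\ge b(\mathfrak g)$, with equality if and only if $V$ is multiplicity free.*

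*Proof:* The homogeneous parts of $\mathcal O(V)$ are self-dual, so each semi-invariant has a companion of opposite weight. Therefore every rational invariant is a quotient of elements of $I$. For generic $v$, the Hamiltonian vectors of invariants thus span $(\mathfrak gv)^\perp$, and this space has dimension $\operatorname{trdeg}I$. Put $\delta=\dim(\mathfrak gv\cap(\mathfrak gv)^\perp)$. Then $V$ is multiplicity free if and only if $(\mathfrak gv)^\perp$ is isotropic, that is, $\delta=\operatorname{trdeg}I$.

The kernel of $d_v\mu$ is $(\mathfrak gv)^\perp$. Hence $\overline{\mu(V)}$ has dimension $\dim\mathfrak gv$, and its generic orbits have codimension $\delta$. Kostant's theorem gives $\delta=\operatorname{trdeg}I_0\le\operatorname{rk}\mathfrak g$. This proves the first equivalence. Moreover $\dim V\ge\dim\mathfrak gv+\delta$, with equality exactly for MFSRs, which gives b). In case c) we have $\dim\mathfrak gv=\dim\mathfrak g$, so $\mu$ is dominant and $\delta=\operatorname{rk}\mathfrak g$.

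Finally, $\operatorname{gr}\mathcal W(V)^G=I$, so commutativity implies Poisson commutativity. Conversely, a non-zero inner derivation of $\mathcal W(V)^G$ has as its leading term a non-zero derivation of $I$. This derivation kills $I_0$, which is spanned by symbols of elements coming from the center of $\mathcal U(\mathfrak g)$. So $I$ is not algebraic over $I_0$. ∎

In [A]–[G], let $(\mathfrak g,V)$ be an MFSR.

**[A]** *We have $d(V)\le b(\mathfrak g)$.* This is Lemma 3.1 b).

**[B]** *Symplectic summands of $V$ are multiplicity free, and $\mathfrak g$ may be enlarged.* In both cases the new invariants form a Poisson subalgebra of the old ones.

**[C]** *The centralizer of $\mathfrak g$ in $sp(V)$ is commutative.* It is the Lie algebra of quadratic invariants.

**[D]** *If a reductive subgroup $H\subseteq Sp(V)$ normalizes the image of $G$, then $(\mathfrak g^H,V^H)$ is multiplicity free.*

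*Proof:* Replace $G$ by its image and put $\Gamma=GH$. Hamiltonian vector fields of $H$-invariant functions are tangent to $V^H$, so restriction to $V^H$ preserves their brackets. Thus the image of $\mathcal O(V)^\Gamma$ in $\mathcal O(V^H)$ is Poisson commutative. The Lie algebra of $N_\Gamma(H)$ is $\mathfrak g^H+\mathfrak h$. By Luna's theorem, the $\mathfrak g^H$-invariants on $V^H$ are integral over that image. The bracket is a derivation in each variable, so it vanishes on them too. ∎

We call the next two special cases *shrinking*.

**[E]** *Suppose $V=\mathbb C^n\otimes M\oplus M'$, where an ideal $so_n$ or $sp_n$ acts only on $\mathbb C^n$. Then $n$ may be replaced by any smaller $k$ (even, in the case of $sp_n$).* Take $H=O_{n-k}$ or $Sp_{n-k}$.

**[F]** *Suppose a simple ideal $\mathfrak s$ acts only on components $T(U_i)$. Let $\mathfrak l\subseteq\mathfrak s$ be a Levi subalgebra, and let $U_i'\subseteq U_i$ be a weight space of its center. Then $\mathfrak s$ and the $U_i$ may be replaced by $\mathfrak l'$ and the $U_i'$.*

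Take for $H$ the connected center of the Levi subgroup, twisted on each component by its own $\mathfrak t^1$ so that it fixes $U_i'$. In particular, $n$ may be lowered in $sl_n$, $\wedge^2sl_n$ and $S^2sl_n$ when these occur only in components of type 2.

**[G]** *No simple factor $\mathfrak s$ acts non-trivially on three components.*

*Proof:* Let $\mu_1,\mu_2,\mu_3:V\to\mathfrak s^*\cong\mathfrak s$ be the moment maps of three such components. The invariants $(\mu_1,\mu_2)$ and $(\mu_2,\mu_3)$ have bracket $\pm(\mu_2,[\mu_1,\mu_3])$. This is non-zero, because the $\mu_i$ depend on separate variables and the image of each spans $\mathfrak s$. ∎

We now prove Theorem 1.1 in a sharper form.

**Definition:** A torus $H\subseteq G$ is *critical* if no non-zero invariant vanishes on $V^H$ and $H$ is maximal with this property.

Critical tori exist, since the trivial torus has the property.

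**3.2. Theorem.** *If $V$ is multiplicity free, then $e(H)\le0$ for all tori $H$. Conversely, if $e(H)\le0$ for one critical torus $H$, then $V$ is multiplicity free.*

*Proof:* The first claim is [D] followed by [A] for the group $Z=G^H/H$.

Let $H$ be critical, and let $T\supseteq H$ be a maximal torus. We claim that some point of $V^H$ has finite stabilizer in $Z$. Otherwise, by Matsushima's theorem, every closed $Z$-orbit in $V^H$ meets $V^{H'}$ for some torus $H\subsetneq H'\subseteq T$. There are only finitely many subspaces $V^{H'}$. By maximality, a non-zero $G$-invariant vanishes on each of them. The product of these invariants vanishes on all closed $Z$-orbits, hence on $V^H$. This is a contradiction.

By Lemma 3.1 c), the inequality $e(H)\le0$ now implies that $(Z,V^H)$ is multiplicity free. Restriction embeds $\mathcal O(V)^G$ as a Poisson subalgebra of $\mathcal O(V^H)^Z$. ∎

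**3.3. Theorem (gluing).** *Let $\mathfrak g=sl_2+\mathfrak k$, and let $V=V_1\oplus V_2$ be an orthogonal sum of submodules on both of which $sl_2$ acts non-trivially. Put $\tilde{\mathfrak g}=\mathfrak t_1+\mathfrak t_2+\mathfrak k$, where $\mathfrak t_i$ acts on $V_i$ as a Cartan subalgebra of $sl_2$ and trivially on the other summand. Then $V$ is multiplicity free for $\mathfrak g$ if and only if it is so for $\tilde{\mathfrak g}$.*

*Proof:* Use the groups $SL_2\times K$ and $T_1\times T_2\times K$. Since $b(sl_2)=b(\mathfrak t_1+\mathfrak t_2)$, the two functions $e$ agree on tori in $K$. It suffices to show that the critical tori of both groups lie in $K$. Let $\mu_i:V\to sl_2$ be the moment map of $V_i$.

The closure of the image of $\mu_i$ is a non-zero $SL_2$-stable cone, so it contains all nilpotent elements. Hence the invariant $([\mu_1,\mu_2],[\mu_1,\mu_2])$ is non-zero. If $H$ projects non-trivially to $SL_2$, both $\mu_i$ map $V^H$ into one Cartan subalgebra, and this invariant vanishes on $V^H$.

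For $\tilde{\mathfrak g}$, take the product of the two root coordinates of $\mu_i$. It is a non-zero invariant, and it vanishes on $V^H$ whenever $H$ projects non-trivially to $T_i$. ∎

Next let $v\in V$ be a highest weight vector of weight $\chi\ne0$ with $\mu(v)=0$. The last condition is automatic if $2\chi$ is not a root, or if $v$ lies in an isotropic submodule. It makes $\mathfrak gv$ isotropic. Let $\mathfrak l$ be the Levi subalgebra whose roots are orthogonal to $\chi$, and put
$$\mathfrak l_0=\ker\chi\subset\mathfrak l,\qquad V_0=(\mathfrak gv)^\perp/\mathfrak gv.$$

**3.4. Theorem (Knop's step).** *$(\mathfrak g,V)$ is multiplicity free if and only if $(\mathfrak l_0,V_0)$ is.*

*Proof:* Write $\mathfrak g=\mathfrak u^-+\mathfrak l+\mathfrak u$. As an $\mathfrak l_0$-module, $\mathfrak gv\cong\mathbb C\oplus\mathfrak u^-$. For a torus $H\subseteq T\cap\ker\chi$, passing to $(\mathfrak l_0,V_0)$ therefore lowers both $d(V^H)$ and $b(\mathfrak g^H)$ by $1+\dim(\mathfrak u^-)^H$. So $e(H)$ is unchanged. By Theorem 3.2, it remains to find a critical torus for $G$ inside $T\cap\ker\chi$.

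Let $H\subseteq T$ be critical and put $S=(\mathfrak t/\mathfrak h)^*$. Suppose $f\in\mathcal O(\mathfrak g^*)^G$ vanishes on $S$. Then it vanishes on $(\mathfrak g^H/\mathfrak h)^*$, which contains $\mu(V^H)$. Since $H$ is critical, $f\circ\mu=0$.

Choose $w$ of weight $-\chi$ with $\omega(v,w)=1$. Then $\mu(v+w)=\chi+\mu(w)$, where $\mu(w)$ has weight $-2\chi$. Contracting with $T$ gives $f(\chi)=f(\mu(v+w))=0$. By Chevalley's theorem, $\chi$ lies in a Weyl group conjugate of $S$. The corresponding conjugate of $H$ lies in $\ker\chi$. ∎

We need the following instances of this step. In each, the other summands of $V$ are simply restricted to $\mathfrak l_0$.

**(i)** A summand in which $\mathfrak gv$ is Lagrangian disappears. This applies to $T^*\mathbb C^n$ for $sl_n$ ($n\ge2$), $gl_n$ and $sp_n$. In particular it applies to $T^*\mathbb C$ with non-zero weight, which we call a *toral* step. It also applies to $S^3sl_2$, $\wedge^3_0sp_6$, $\wedge^3sl_6$, $spin_{12}$ and $E_7$, where $\dim\mathfrak gv=2,7,10,16,28$.

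**(ii)** Let $U$ be $so_n$ ($n\ge2$), $spin_7$ or $G_2$, with highest weight vector $u$. The orbit of $u$ has tangent space $u^\perp$, so $sp_{2m}\otimes U$ becomes $sp_{2m-2}\otimes(u^\perp/u)$. Here $u^\perp/u$ is, respectively, $so_{n-2}$, the $gl_3$-module $T^*\mathbb C^3$, or the $gl_2$-module $T^*\mathbb C^2\oplus\mathbb C$. If $sp_{2m}$ acts on no other summand, the equation $\chi=0$ only eliminates the center of the Levi subalgebra of $sp_{2m}$. The algebra of $U$ is then replaced by its full Levi subalgebra.

**(iii)** In $T^*U$, the module $U$ becomes $U/\mathfrak gv$. For defining modules $A,B$ of $sl$ or $sp$, this turns $A\otimes B$ into $(A/\mathbb Ca)\otimes(B/\mathbb Cb)$, where $v=a\otimes b$. It turns $\wedge^2\mathbb C^n$ into $\wedge^2\mathbb C^{n-2}$ and $S^2\mathbb C^n$ into $S^2\mathbb C^{n-1}$. Of $spin_9=1+4+6+4+1$ it leaves $4+1$, and of $E_6=1+16+10$ it leaves $10$.

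**(iv)** For $U=so_n$ ($n\ge3$) or $G_2$, the quotient $U/\mathfrak gv$ is a line. One step and a toral step remove $T(U)$ together with its $\mathfrak t^1$. In the first case, $so_n$ is replaced by $so_{n-2}$.

## 4. Proofs of the classification theorems

*Proof of Theorem 2.1:* By [C], the centralizer $\mathfrak z$ of $\mathfrak g$ is commutative. So $\bar{\mathfrak g}=\mathfrak g+\mathfrak z$ is saturated and has derived algebra $\mathfrak g'$. It is multiplicity free by [B]. Any other candidate has its center in $\mathfrak z$. It is therefore contained in $\bar{\mathfrak g}$ and centralized by $\mathfrak z$. Being saturated, it contains $\mathfrak z$ and equals $\bar{\mathfrak g}$.

Now let $\mathfrak g=\bar{\mathfrak g}'+\mathfrak d$. The Hamiltonians of $\mathfrak c$ are $\mathfrak g$-invariant. If $\mathfrak g$ is multiplicity free, $\mathfrak c$ must therefore kill all $\mathfrak g$-invariants. Thus $\mathfrak g$ is multiplicity free if and only if it has the same invariants as $\bar{\mathfrak g}$. By self-duality, the weights of $\mathfrak c$ on $\mathcal O(V)^{\bar{\mathfrak g}'}$ form a group $\Lambda$. The condition is $\Lambda\cap\mathfrak d^\perp=0$, that is, $\mathfrak a+\mathfrak d=\mathfrak c$ with $\mathfrak a=\Lambda^\perp$.

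Another subspace $\mathfrak a_1$ with this property has the same dimension. If it differed from $\mathfrak a$, a rational complement of $\mathfrak a_1$ through a rational vector of $\mathfrak a\setminus\mathfrak a_1$ would give a contradiction. ∎

**4.1. Lemma.** *All entries of Tables 1, 2, 11, 12 and 22 are multiplicity free.*

*Proof:* For $n\ge3$, let $Q_n$ be $sl_n+\mathfrak t^1$ acting on $T^*(\mathbb C^n_1\oplus\mathbb C^n_{-1})$, where the subscripts are $\mathfrak t^1$-weights. As a symplectic module, this is also $T^*(\mathbb C^n_1\oplus(\mathbb C^n)^*_1)$.

Each line below applies the indicated steps, starting in the first summand unless noted, and $\sim$ denotes an application of Theorem 3.3. Every result is a product of earlier lines, their summands, modules covered by (i), and modules $sp_{2m}$, which have only constant invariants. Lines 1–4 are inductions ending in modules of the last two kinds or in $0$.

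| | Representation | Steps | Result |
|---|---|---|---|
| 1 | $so_p\otimes sp_{2m}\boxplus sp_{2m}$, $p\ge2$ | ii | the same for $(p-2,m-1)$, times $T(\mathbb C)$ |
| 2 | $T(sl_m\otimes sl_n)\boxplus T(sl_n)$, $m,n\ge1$ | iii | the same for $(m-1,n-1)$, times $T(\mathbb C)$ |
| 3 | $gl_n$ on $T^*(\wedge^2\mathbb C^n\oplus\mathbb C^n)$ | iii | the same for $n-2$, times $(sl_2,T^*\mathbb C^2)$ |
| 4 | $T(S^2sl_n)$ | iii | $T(S^2sl_{n-1})$ |
| 5 | $T(so_n)$, $T(G_2)$ | iv | $0$ |
| 6 | $Q_n$ | i, toral | $(sl_{n-1},T^*\mathbb C^{n-1})$ |
| 7 | $T(sp_{2m})\boxplus T(sp_{2m})$, $m\ge1$ | i, toral twice | $(sp_{2m-2},T^*\mathbb C^{2m-2})$ |
| 8 | $T(sp_4\otimes sl_n)$ | iii | $T(sl_2\otimes sl_{n-1})\boxplus T(sl_{n-1})$ |
| 9 | $T(sp_{2m}\otimes sl_3)$ | iii | $T(sp_{2m-2}\otimes sl_2)\boxplus T(sl_2)\sim$ line 7 $\times\,T(\mathbb C)^2$ |
| 10 | ⟨1.3⟩ | ii | $T(sp_{2m-2}\otimes sl_3)$ |
| 11 | ⟨1.10⟩ | ii | $T(sl_2\otimes sl_2)\boxplus sl_2\sim$ line 2 $\times\,T(\mathbb C)$ |
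| 12 | ⟨11.1⟩ | ii | $so_{n-2}\otimes sl_2\boxplus T(sl_2)\sim T(so_{n-2})\times T(\mathbb C)^2$ |
| 13 | ⟨11.14⟩, $m\ge2$ | ii twice | $sp_{2m-4}\times T(\mathbb C)^2$ |
| 14 | ⟨12.7⟩, $m\ge3$ | ii three times | $T(\mathbb C)^4$ |
| 15 | ⟨12.11⟩ | iv, second summand | $(sl_2,T^*\mathbb C^2)$ |
| 16 | ⟨12.12⟩ | ii | $T(sl_2)\boxplus T(sl_2)$ |
| 17 | ⟨12.8⟩ | ii | $T(sl_2\otimes sl_2)\boxplus T(sl_2\otimes sl_2)\sim$ line 2 $\times$ line 2 |
| 18 | ⟨12.4⟩ | ii | $T(sp_4)\boxplus T(sp_4)$ |
| 19 | ⟨11.7⟩ | ii, second summand (triality) | $T(sp_4\otimes sl_4)$ |
| 20 | ⟨22.1⟩ | iv | $Q_4$ |
| 21 | ⟨12.2⟩; ⟨11.4⟩ | ii; ii twice | ⟨22.1⟩ |
| 22 | $T(spin_9)$ | iii, toral | $(sl_4,T^*\mathbb C^4)$ |
| 23 | ⟨11.5⟩ | ii | $T(spin_9)$ |
| 24 | $T(E_6)$ | iii | $T(so_{10})$ |
| 25 | ⟨12.1⟩; ⟨12.10⟩ | i | $Q_6$; $Q_3$ |
| 26 | ⟨11.2⟩ | i twice | $(sl_6,\wedge^3\mathbb C^6\oplus T^*\mathbb C^6)$, then $(sl_3,T^*\mathbb C^3)^2$ |
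| 27 | ⟨12.5⟩ without its $\mathfrak t^1$ | i | $(sl_3+sl_2+sl_3,\ T^*(\mathbb C^3\otimes\mathbb C^2\oplus\mathbb C^2\otimes\mathbb C^3))\sim Q_3\times Q_3$ |
| 28 | ⟨11.13⟩ | ii, toral | $(sl_3+sl_2,\ T^*(\mathbb C^3\otimes\mathbb C^2)\oplus\mathbb C^2)\sim Q_3\times T(\mathbb C)$ |
| 29 | ⟨11.9⟩ | ii | $(gl_3+sl_2,\ T^*\mathbb C^2\oplus T^*(\mathbb C^3\otimes\mathbb C^2))$ |

In line 29 the center of $gl_3$ acts non-trivially on $T^*\mathbb C^2$. Theorem 3.3 and two toral steps in this summand lead to $Q_3$.

Lines 1 and 2 include ⟨12.9⟩ and ⟨22.4⟩. Enlarging the algebra in lines 3, 18, 20, 22, 26 and 27 gives ⟨22.2⟩, ⟨11.8⟩, ⟨12.3⟩, ⟨1.4⟩, $spin_{13}$ and ⟨12.5⟩. Shrinking ⟨1.10⟩, ⟨11.4⟩, ⟨11.7⟩, ⟨12.10⟩ and ⟨12.5⟩ gives ⟨1.9⟩, ⟨11.3⟩, ⟨11.6⟩, ⟨11.12⟩ and ⟨12.6⟩. Shrinking also gives the small parameters omitted in lines 9, 13 and 14. Every remaining entry is a summand of one of these or falls under (i). ∎

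For completeness we need the values
$$b(sl_n)=\tbinom{n+1}2-1,\qquad b(sp_{2m})=m(m+1),\qquad b(so_n)=\lfloor n^2/4\rfloor,$$
and $b=8,28,42,70$ for $G_2,F_4,E_6,E_7$.

We also use the following consequence of Weyl's dimension formula, which can be read off the tables in [Lü] for large $p$. Up to automorphisms, the non-trivial simple modules of a simple algebra $\mathfrak s$ of dimension at most $2b(\mathfrak s)$ are:

- the adjoint modules and the smallest modules;
- $\wedge^2sl_n$, $S^2sl_n$ and $\wedge^2_0sp_{2m}$;
- $\wedge^3sl_n$ for $6\le n\le9$, and $\wedge^4sl_8$, $S^3sl_2$, $S^3sl_3$, $\wedge^3_0sp_6$;
- $spin_n$ for $7\le n\le14$ and $n=16$.

The symplectic ones are ⟨1.2⟩, ⟨1.5⟩–⟨1.8⟩ and ⟨1.11⟩. Those of dimension at most $b(\mathfrak s)+2$ are the modules $U$ of simple algebras occurring in Table 2, together with
$$S^3sl_2,\quad\wedge^3_0sp_6,\quad spin_{11},\quad\wedge^3sl_6,\quad spin_{12},\quad E_7,\quad\wedge^2_0sp_6,\quad F_4.\tag{4.1}$$
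Only the last two modules in (4.1) are orthogonal.

Below, a displayed inequality such as "$8>7$" is a violation of [A].

*Proof of Theorem 2.2:* **Type 2.** Let $T(U)$ be multiplicity free. Suppose first that $\mathfrak g'$ is simple. Then $\dim U\le b(\mathfrak g')+1$, so only (4.1) has to be excluded.

- The inequality fails for $S^3sl_2$, $\wedge^3_0sp_6$, $spin_{11}$ and $\wedge^2_0sp_6$.
- By [F], we can shrink $E_7$ to $spin_{12}$, then to $\wedge^3sl_6$, then to $sl_2\otimes sl_2\otimes sl_2$ ($8>7$).
- We can shrink $F_4$ to its two-dimensional zero weight space ($2>1$).

Now let $U=A\otimes B$, with both factors non-trivial modules of complementary ideals. Enlarging the second ideal to $sl(B)$ and shrinking shows that $T(A)$ and $T(A\otimes sl_2)$ are multiplicity free. If $A$ were orthogonal, we could enlarge to $so(A)$ and shrink to $T(so_3\otimes sl_2)$ ($6>5$). So $A$ is not orthogonal, and it cannot be shrunk to a non-trivial orthogonal simple module.

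This excludes $so_n$, $spin_7$, $spin_9$ and $G_2$ as tensor factors. It also excludes $\wedge^2sl_n$ ($n\ge4$), $S^2sl_n$, $spin_{10}$ and $E_6$, which shrink to $so_6$, $so_3$, $spin_8$ and $so_{10}$. Hence each simple factor is $sl_n$ or $sp_{2m}$ in its defining module. There are only two factors, since otherwise $A$ could be shrunk to $sl_2\otimes sl_2=so_4$. Finally, $T(sp_4\otimes sp_4)$ ($16>13$) and $T(sp_6\otimes sl_4)$ ($24>22$) fail. This leaves ⟨2.1⟩ and ⟨2.6⟩.

**Type 1.** For simple $\mathfrak g$, use [A] and the list above. Otherwise $V=A\otimes B$ with $A$ symplectic and $B$ non-trivial orthogonal. In every such decomposition, enlarging to $so(B)$ and shrinking to $so_2$ shows that $T(A)$ is in Table 2. Hence $A=sp_{2m}$.

Suppose $B=B_1\otimes B_2$ non-trivially. If the $B_i$ were orthogonal, $A\otimes B_1$ would contradict what we just proved. So they are symplectic, and $V$ is a product of three defining modules of symplectic algebras. Since $sp_4\otimes sp_4\otimes sl_2$ fails ($16>14$), we get $V=sp_{2m}\otimes so_4$.

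If $B$ belongs to a simple algebra $\mathfrak s$, shrinking to $m=1$ gives $\dim B\le b(\mathfrak s)+2$. So $B$ is $so_p$, $spin_7$, $spin_9$, $G_2$, $\wedge^2_0sp_6$ or $F_4$. In the last two cases, apply [D] to the connected center of a Levi subgroup with short roots of type $A_2$. This gives $sl_2\otimes\operatorname{ad}sl_3$ ($8>7$). Finally, $sp_4\otimes spin_9$ ($32>26$) and $sp_6\otimes G_2$ ($21>20$) fail. What remains is Table 1. ∎

**4.2. Lemma.** *Let $C_1\oplus C_2$ be a saturated MFSR with two components and exactly one link $\mathfrak s$, where $\mathfrak s\not\cong sl_2$. Then it occurs in Table 11, 12 or 22.*

*Proof:* Both components are in Tables 1 and 2. Define the *cost* of $C_i$ as $d(C_i)-b(\mathfrak k_i)$, where $\mathfrak k_i$ is the part of $\mathfrak g$ acting only on $C_i$. By [A], the two costs add up to at most $b(\mathfrak s)$. This remains true after shrinking $\mathfrak k_i$.

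Write $X_m(U)=sp_{2m}\otimes U$ and $T_k(U)=T(U\otimes sl_k)$. An index "$\ge k$" stands for all larger indices as well, with the cost computed after shrinking to $k$.

| $\mathfrak s$ | $b(\mathfrak s)$ | Components and their costs |
|---|---|---|
| $sp_4$ | 6 | $sp_4$: 2; $T(sp_4),X_1(so_5)$: 3; $T(so_5),X_{\ge2}(so_5),so_{\ge3}\otimes sp_4,spin_7\otimes sp_4$: 4; $T_{\ge2}(sp_4)$: 5; $G_2\otimes sp_4$: 6 |
| $sp_6$ | 12 | $sp_6$: 3; $T(sp_6)$: 5; $\wedge^3_0sp_6,so_{\ge3}\otimes sp_6$: 7; $T_{\ge2}(sp_6)$: 9; $spin_7\otimes sp_6$: 12 |
| $sl_3$ | 5 | $T(sl_3)$: 2; $T_{\ge2}(sl_3)$: 3; $T(S^2sl_3),T(sl_3\otimes sp_{\ge4})$: 5 |
| $sl_4$ | 9 | $T(sl_4)$: 3; $X_1(so_6)$: 4; $T(so_6),T_2(sl_4)$: 5; $X_{\ge2}(so_6),T_{\ge3}(sl_4)$: 6; $T(S^2sl_4),T(sl_4\otimes sp_4)$: 9 |
| $sl_6$ | 20 | $T(sl_6)$: 5; $T_2(sl_6)$: 9; $\wedge^3sl_6$: 10; all others: at least 12 |
| $so_7$ | 12 | $X_1,T,X_{\ge2}$ of $so_7$: 5, 6, 8; of $spin_7$: 6, 7, 10 |
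| $so_8$ | 16 | $X_1,T,X_2,X_{\ge3}$ of any 8-dimensional module: 6, 7, 10, 12 |
| $so_9$ | 20 | $X_{\ge1},T$ of $so_9$: 7, 8; $X_1,T$ of $spin_9$: 14, 15 |
| $so_{10}$ | 25 | $X_1,T,X_{\ge2}$ of $so_{10}$: 8, 9, 14; $T(spin_{10})$: 15 |
| $so_{11}$ | 30 | $X_1,T,X_{\ge2}$ of $so_{11}$: 9, 10, 16; $spin_{11}$: 16 |
| $so_{12}$ | 36 | $X_1,T,X_2,X_{\ge3}$ of $so_{12}$: 10, 11, 18, 24; $spin_{12}^\pm$: 16 |
| $so_{13}$ | 42 | $X_{\ge1},T$ of $so_{13}$: 11, 12; $spin_{13}$: 32 |
| $G_2$ | 8 | $X_{\ge1},T$ of $G_2$: 5, 6 |
| $E_6$ | 42 | $T(E_6)$: 26 |

A component of type 1 cannot be repeated. Hence $E_7$ is not a link, and by the table neither is $G_2$ or $E_6$.

*The case $sp_{2m}$.* For $m=2$, the sums $2+3$, $2+4$ and $3+3$ give ⟨11.1⟩, ⟨11.11⟩, ⟨11.13⟩, ⟨11.14⟩, ⟨12.9⟩, ⟨12.11⟩, ⟨12.12⟩ and ⟨22.5⟩. Let $m\ge3$. If $\wedge^3_0sp_6$ occurs, we get ⟨11.12⟩ or ⟨12.10⟩. Otherwise, shrinking to $sp_4$ leaves ⟨11.11⟩, ⟨12.9⟩, ⟨22.5⟩ and $spin_7\otimes sp_{2m}\boxplus sp_{2m}$. The last is excluded by shrinking to $sp_6$.

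*The case $so_n$, $n\ge5$, with both components built on the defining module.* Shrinking to $so_5$ leaves only ⟨11.1⟩. By triality, this also covers two components built on the same 8-dimensional module of $so_8$.

*The case $sl_n$.* In view of the previous case, the rows for $n=3,4$ give ⟨11.1⟩, ⟨12.7⟩, ⟨12.8⟩ and ⟨22.2⟩–⟨22.4⟩. Let $n\ge5$. If $\wedge^3sl_6$ occurs, we get ⟨12.5⟩ or ⟨12.6⟩. Otherwise both components have type 2, and shrinking to $sl_4$ leaves ⟨22.2⟩–⟨22.4⟩.

*The remaining cases for $so_n$, $7\le n\le13$.* The table gives ⟨11.2⟩–⟨11.9⟩, ⟨12.1⟩–⟨12.4⟩, ⟨22.1⟩ and three more sums:
$$T(so_7)\boxplus spin_7\otimes sl_2,\qquad T(so_{11})\boxplus spin_{11},\qquad T(so_{10})\boxplus T(spin_{10}).$$
Apply (iv). The first becomes two copies of the orthogonal module $sp_4\otimes sl_2$. The second becomes two copies of the orthogonal module $spin_9$. The third becomes $T^*(spin_8^+\oplus spin_8^-)$ with a single $\mathfrak t^1$. Triality and a second use of (iv) turn it into two copies of the $sl_4$-module $T^*\mathbb C^4$. Each time the centralizer is non-commutative, contrary to [C]. ∎

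*Proof of Theorem 2.3:* By [G], connectedness and Lemma 4.2, it suffices to show that no component $C$ carries two links. Suppose it does, and let $D_1,D_2$ be the other components on which they act.

Lemma 4.2 applies to $C\oplus D_i$ once any further common factors have been separated by [B]. In each entry of Tables 11, 12 and 22, at most one component has two simple factors of rank at least 2. So $D_1$ and $D_2$ are distinct and have no common factor. The tables now leave two possibilities.

The first is $T(sl_m)\boxplus T(sl_m\otimes sl_n)\boxplus T(sl_n)$. It shrinks to $m=n=2$ ($8>7$).

The second is $sp_{2m}\boxplus sp_{2m}\otimes so_n\boxplus D_2$ with $m\ge2$ and $n\ge5$. Shrink to $m=2$, apply (ii) twice, and take two toral steps in the summand $\mathbb C^4$. What remains is $D_2$, with $so_n$ replaced by $so_{n-4}$. Its centralizer contains $so_4$, contrary to [C]. ∎

**4.3. Lemma.** *Let $V$ be a connected saturated MFSR without $sl_2$-links, and let $\Omega$ be a non-empty set of $sl_2$-factors. Then $V$ stays multiplicity free when the members of $\Omega$ are replaced by their Cartan subalgebras if and only if $\Omega$ consists of underlined factors of an entry of Table S.*

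*Proof:* In $S^3sl_2$ ($2>1$) and $T(S^2sl_2)$ ($3>2$) the replacement fails. In every other component, a single replacement has one of the forms
$$sl_2\otimes U\mapsto T(U),\qquad T(sl_2\otimes U)\mapsto T(U)\oplus T(U),\qquad sp_{2m}\otimes S^2sl_2\mapsto T(sp_{2m})\oplus sp_{2m}.$$

Let $V$ have one component. Then each of these results is multiplicity free, by Table 2 and lines 1, 2 and 7 of Lemma 4.1. Replacing two factors in ⟨S.1⟩ gives line 7. The only other choices with $|\Omega|\ge2$ replace all factors of $sl_2\otimes sl_2\otimes sl_2$ ($4>3$), of $so_3\otimes sl_2$ ($3>2$), or of $T(sl_2\otimes sl_2)$ ($4>3$). This gives the one-component entries of Table S.

Let $V$ have two components. The second and third replacements violate [G]. The first succeeds exactly when its result is in Table 12 or 22. The entries there containing some $T(U)$ with $U$ orthogonal are ⟨12.1⟩, ⟨12.3⟩, ⟨12.4⟩, ⟨12.11⟩, ⟨22.1⟩, and ⟨22.2⟩ with $n=4$. They come from ⟨S.4⟩, ⟨S.2⟩, ⟨S.8⟩, ⟨S.15⟩, ⟨S.6⟩ and ⟨S.12⟩, respectively. Only ⟨22.1⟩ has two such components, which accounts for the double underlining in ⟨S.2⟩. ∎

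*Proof of Theorem 2.4:* By [G], each $sl_2$-link of a saturated MFSR acts on exactly two components. Replace it by two copies of $sl_2$, one for each component. By [B], the result is a product of connected saturated MFSRs without $sl_2$-links. The original representation is recovered by identifying disjoint pairs of $sl_2$-factors, where the two members of a pair act on different components.

Now take any such identification pattern and apply Theorem 3.3 to each pair in turn. The glued representation is multiplicity free if and only if the product stays so when all paired factors are replaced by Cartan subalgebras. This is a condition on each piece of the product separately, and Lemma 4.3 says that it is described by Table S.

The members of a pair must act on different components, which is the first prohibition. Saturation is lost only if two components of type 1 become isomorphic. This does not happen within an entry of Table S, and every such component other than ⟨S.9⟩ involves a factor which is not underlined. So it happens only when two copies of ⟨S.9⟩ are paired, which is the second prohibition. ∎
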